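\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gp}[1]{{\left\langle #1 \right\rangle}}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\lift}{lift}

\title[Conjugacy in the Grigorchuk group]{A short proof that conjugacy in the Grigorchuk group is decidable in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lysenok, Myasnikov and Ushakov that the Conjugacy Problem in the Grigorchuk group $\Gamma$ has a polynomial time solution. A parity argument replaces the weighted norm and the enumeration of short words, and it gives the bound $O(n^2)$ in place of $O(n^8)$.
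\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{se:introduction}

This paper is about the time needed to decide conjugacy in the first Grigorchuk group $\Gamma$. The group was introduced in \cite{Grig80} as an example of an infinite finitely generated torsion group. Accounts of its many other properties can be found in \cite{Harpe,Grig2005}.

Leonov \cite{Leonov} and Rozhkov \cite{Rozhkov} proved that the Conjugacy Problem (CP) in $\Gamma$ is decidable. Their ideas led to a branching algorithm \cite{GW,BGS,Grig2005}, which recursively computes the set $Q(u,v)$ of those cosets of a certain finite index subgroup $K$ that contain a conjugator for $u$ and $v$. Grigorchuk asked for the complexity of CP \cite[Problem 5.1]{Grig2005}, and Lysenok, Myasnikov and Ushakov \cite{LMU} answered with the bound $O(n^8)$. Later Miasnikov and Vassileva \cite{MV} solved CP in logarithmic space, and Modi, Seedhom and Ushakov \cite{MSU} solved it in linear time on a random access machine.

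The difficulty is to bound the size of the recursion. At a pair of words that fix the first level of the tree (\emph{even} words) the recursion branches and the length is halved. At a pair of \emph{odd} words the length need not drop at all. All three papers \cite{LMU,MV,MSU} deal with this by means of a weighted norm in the manner of Bartholdi \cite{Bartholdi}. In \cite{LMU} the weights come from the real root of $2x^3-x^2-x-1$, the contraction is estimated in two ranges of the norm, and the remaining 95 short words are examined in a table. The linear time algorithm of \cite{MSU} uses these estimates and a table of the same words, and adds a data structure for representatives of conjugacy classes.

We show that no contraction at odd words is needed. An odd step does not branch, and a computation in the Klein four-group shows that \emph{at most three odd steps can occur in a row} (Lemma~\ref{le:parity}). Hence the running time satisfies
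$$T(n)\le 4\,T(n/2)+O(n)$$
for the ordinary word length, and CP is decidable in time $O(n^2)$ (Theorem~\ref{th:main}). This contains the theorem of \cite{LMU} and agrees with the quadratic behavior seen in the experiments reported there. We do not recover the linear bound of \cite{MSU}; our aim is a simple proof.

The subgroup $K$ and the recursion for $Q(u,v)$ are taken from the works cited above, and the use of a single subproblem for odd words is from \cite{MSU}. We reprove what is needed, without Schreier graphs or lists of cosets. Following the letters $b,c,d$ through repeated splittings is the classical way to prove that $\Gamma$ is a torsion group and to bound the orders of its elements \cite{Grig80}, \cite[Section 7]{BS}, and Lemma~\ref{le:parity} is an argument of that kind. Our contribution is to let it take the place of the norm in CP. The closest earlier statement on CP that we know is the observation in \cite{MSU} that the ordinary length drops by at least one in every three steps. Here it is halved in every four.

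\section{Preliminaries on the Grigorchuk group}
\label{se:preliminaries}

\subsection{The group $\Gamma$}

Let $a$ be the automorphism of the infinite rooted binary tree that exchanges the two subtrees below the root. We write $(g_0,g_1)$ for the automorphism that preserves these subtrees and acts on them as $g_0$ and $g_1$. Thus
$$a^2=1,\qquad (g_0,g_1)(h_0,h_1)=(g_0h_0,g_1h_1),\qquad a(g_0,g_1)=(g_1,g_0)a.$$
The group $\Gamma$ is generated by $a$ and the automorphisms defined recursively by
$$b=(a,c),\qquad c=(a,d),\qquad d=(1,b).$$
The set $V=\{1,b,c,d\}$ is a Klein four-group. For $s\in V$ we have
$$s=(\alpha(s),\sigma(s)),$$
where $\alpha\colon V\to\gp{a}$ is the homomorphism with kernel $\{1,d\}$, and $\sigma$ is the automorphism $b\mapsto c\mapsto d\mapsto b$ of $V$.

Every $g\in\Gamma$ has a unique expression $(g_0,g_1)$ or $(g_0,g_1)a$, and $g_0,g_1\in\Gamma$. We call $g$ \emph{even} in the first case and \emph{odd} in the second. The even elements form the subgroup
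$$H=\gp{b,c,d,aba,aca,ada}$$
of index $2$. We regard $\Gamma\times\Gamma$ as a group of automorphisms of the tree, so that $H=\Gamma\cap(\Gamma\times\Gamma)$.

All words are in the alphabet $\{a,b,c,d\}$. A word and the element it represents are denoted by the same symbol, and $|w|$ is the length of the word $w$. A word is even exactly when it contains an even number of letters $a$. It is \emph{reduced} if letters $a$ alternate in it with letters from $V$. Deleting subwords $aa$ and multiplying out adjacent letters from $V$ turns any word $w$ into a reduced word $\red(w)$, which is no longer than $w$. With a stack this takes linear time.

\subsection{The subgroup $K$}

Let $K$ be the normal closure of $abab$ in $\Gamma$. Put $F=\Gamma/K$, and denote images in $F$ and in $F\times F$ by a bar. The next lemma is standard.

\begin{lemma}\label{le:K}
The group $F$ is finite, and $K\times K\le K$.
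\end{lemma}

\begin{proof}
The group $F$ is generated by $\bar a,\bar b,\bar d$, and $\bar b$ is central. Since $(ad)^2=(b,b)$ has order $2$, the dihedral group $\gp{a,d}$ has order $8$. Hence $|F|\le 16$.

As $\bar b$ is central, $K$ contains $b\cdot ada\cdot b\cdot ada=(abab,1)$. The first components of $b,aba,aca,ada$ are $a,c,d,b$, so every element of $\Gamma$ is the first component of an element of $H$. Conjugating $(abab,1)$ by elements of $H$ therefore gives $K\times 1\le K$. Conjugating by $a$ then gives $1\times K\le K$.
\end{proof}

For $R\subseteq F\times F$ put
$$\lift(R)=\{\,\bar x \mid x=(x_0,x_1)\in H,\ (\bar x_0,\bar x_1)\in R\,\}\subseteq F.$$
This is a fixed map between two finite sets, so it is evaluated in constant time.

\begin{lemma}\label{le:lift}
For any $S\subseteq\Gamma\times\Gamma$, the image of $S\cap H$ in $F$ is $\lift(\bar S)$.
\end{lemma}

\begin{proof}
The image lies in $\lift(\bar S)$ by definition. Conversely, let $x=(x_0,x_1)\in H$ and $y=(y_0,y_1)\in S$ satisfy $\bar x_0=\bar y_0$ and $\bar x_1=\bar y_1$. Then $y\in x(K\times K)\subseteq xK$. Hence $y\in S\cap H$ and $\bar y=\bar x$.
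\end{proof}

\section{Splittings}
\label{se:splittings}

Given a word $w$, we form two words $w_0,w_1$ by reading $w$ from left to right. A letter $s\in\{b,c,d\}$ that comes after an even number of letters $a$ appends $\alpha(s)$ to $w_0$ and $\sigma(s)$ to $w_1$. After an odd number of letters $a$, it appends $\sigma(s)$ to $w_0$ and $\alpha(s)$ to $w_1$. Here $\alpha(d)$ is the empty word. In $\Gamma$ we then have $w=(w_0,w_1)$ if $w$ is even, and $w=(w_0,w_1)a$ if $w$ is odd. In both cases put
$$w'=\red(w_0w_1).$$
The words $w_0$, $w_1$ and $w'$ are computed in linear time.

\begin{lemma}\label{le:length}
If $w$ is reduced and $|w|\le 2k$ for an integer $k$, then $|w_0|,|w_1|\le k$ and $|w'|\le 2k$.
\end{lemma}

\begin{proof}
At most $k$ letters of $w$ lie in $V$, and each of them appends at most one letter to $w_0$ and at most one to $w_1$.
\end{proof}

\begin{lemma}\label{le:parity}
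For every word $w$, at least one of $w'$, $w''$, $w'''$ is even.
\end{lemma}

\begin{proof}
Let $\pi(w)\in V$ be the product of all letters of $w$ other than $a$. Reduction changes neither $\pi$ nor the parity of a word. The word $w_0w_1$ consists, in some order, of $\alpha(s)$ and $\sigma(s)$ for all the letters $s\ne a$ of $w$. Since $V$ is abelian and $\alpha,\sigma$ are homomorphisms,
$$\pi(w')=\sigma(\pi(w)),\qquad\text{and}\qquad w'\text{ is even}\iff\pi(w)\in\ker\alpha=\{1,d\}.$$
Now $\sigma$ fixes $1$ and permutes $b,c,d$ cyclically. So one of $\pi(w),\pi(w'),\pi(w'')$ lies in $\{1,d\}$.
\end{proof}

For example, $(ab)'=ca$ and $(ca)'=ad$ are odd, and $(ad)'=b$ is even.

\section{The Conjugacy Problem in the Grigorchuk group}
\label{se:conjugacy}

For $u,v\in\Gamma$ let $C(u,v)=\{x\in\Gamma\mid ux=xv\}$, and let $Q(u,v)$ be the image of $C(u,v)$ in $F$. Deciding whether $u$ and $v$ are conjugate amounts to deciding whether $Q(u,v)$ is nonempty.

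\begin{lemma}[cf.\ \cite{Grig2005,LMU,MSU}]\label{le:recursion}
Let $u$ and $v$ be words.
\begin{itemize}
\item[1)] If $u$ and $v$ have different parities, then $Q(u,v)=\emptyset$.
\item[2)] If both are even, then
$$Q(u,v)=\lift\bigl(Q(u_0,v_0)\times Q(u_1,v_1)\bigr)\ \cup\ \lift\bigl(Q(u_0,v_1)\times Q(u_1,v_0)\bigr)\,\bar a.$$
\item[3)] If both are odd, then $Q(u,v)=E\cup\bar uE$, where
$$E=\lift\{\,(f,\ \bar u_0^{-1}f\,\bar v_0)\mid f\in Q(u',v')\,\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
1) Conjugation preserves parity.

2) The even elements of $C(u,v)$ form the set $\bigl(C(u_0,v_0)\times C(u_1,v_1)\bigr)\cap H$. The odd ones are the products $xa$, where $x$ is an even element of $C(u,ava)$, and $ava=(v_1,v_0)$. Apply Lemma~\ref{le:lift} to each part.

3) For $x=(x_0,x_1)\in H$ we have
$$ux=(u_0x_1,\,u_1x_0)a,\qquad xv=(x_0v_0,\,x_1v_1)a.$$
The first components agree if and only if $x_1=u_0^{-1}x_0v_0$. Given this, the second components agree if and only if $u_0u_1x_0=x_0v_0v_1$. Hence
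$$C(u,v)\cap H=\{\,(y,\ u_0^{-1}yv_0)\mid y\in C(u',v')\,\}\cap H,$$
and by Lemma~\ref{le:lift} the image of this set in $F$ is $E$. Left multiplication by $u$ permutes $C(u,v)$ and reverses parity, so the odd elements of $C(u,v)$ have image $\bar uE$.
\end{proof}

The following algorithm stores a fixed finite amount of data: the group $F$ with the images of the generators, the map $\lift$, and the sets $Q(u,v)$ for $u,v\in\{1,a,b,c,d\}$.

\begin{algorithm}\label{al:Q}{\bf (Computing $Q(u,v)$)}
\\{\sc Input.} Reduced words $u$ and $v$.
\\{\sc Output.} The set $Q(u,v)$.
\\{\sc Computations.} Perform the first step that applies.
\begin{itemize}
\item[A.] If $|u|,|v|\le 1$, return the stored set.
\item[B.] If $u$ and $v$ have different parities, return $\emptyset$.
\item[C.] If both are even, call the algorithm on the four pairs $\red(u_i),\red(v_j)$, where $i,j\in\{0,1\}$, and apply Lemma~\ref{le:recursion}, item 2).
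\item[D.] If both are odd, call the algorithm on the pair $u',v'$, and apply Lemma~\ref{le:recursion}, item 3).
\end{itemize}
\end{algorithm}

\begin{theorem}\label{th:main}
One can decide in time $O(n^2)$ whether two words of length at most $n$ represent conjugate elements of $\Gamma$.
\end{theorem}

\begin{proof}
Reduce the two words and run Algorithm~\ref{al:Q}. By Lemma~\ref{le:recursion} its output is correct whenever it halts. Apart from the recursive calls, each step takes linear time: it splits and reduces words, evaluates words in $F$, and performs a bounded number of operations on subsets of $F$ and $F\times F$.

Let $t(m)$ be the supremum of the running times on pairs of reduced words of length at most $2^m$. By step A, $t(0)$ is finite. Let $m\ge 1$ and $|u|,|v|\le 2^m$. By Lemma~\ref{le:parity}, the algorithm performs step D at most three times before it reaches one of the steps A, B, C. By Lemma~\ref{le:length}, the words have length at most $2^m$ throughout. Steps A and B make no further calls. Step C makes four calls, on words of length at most $2^{m-1}$, again by Lemma~\ref{le:length}. So for some constant $M$
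$$t(m)\le 4\,t(m-1)+M2^m,$$
that is, $t(m)+M2^m\le 4\bigl(t(m-1)+M2^{m-1}\bigr)$. By induction $t(m)\le 4^m(t(0)+M)$. In particular the algorithm always halts, and taking $m=\lceil\log_2 n\rceil$ gives the bound $O(n^2)$.
\end{proof}

The proof is now complete, since it uses only that the stored data are finite. We close by making these data explicit, for a reader who wants to write the program.

\begin{remark}\label{re:data}
The index of $K$ in $\Gamma$ is exactly $16$ \cite[Chapter VIII]{Harpe}. By the proof of Lemma~\ref{le:K}, $F$ is then the direct product of $\gp{\bar b}$, of order $2$, and the dihedral group $\gp{\bar a,\bar d}$, of order $8$. The map $\lift$ is read off from the subgroup $\{(\bar x_0,\bar x_1,\bar x)\mid x\in H\}$ of $F^3$, which is generated by the triples coming from the six generators of $H$.
\end{remark}

\begin{lemma}\label{le:base}
If $u,v\in\{1,a,b,c,d\}$ are distinct, then $Q(u,v)=\emptyset$. Moreover, with $E=\lift\{(f,f)\mid f\in F\}$,
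\begin{gather*}
Q(1,1)=F,\qquad Q(a,a)=E\cup\bar aE,\qquad Q(d,d)=\bar H,\\
Q(c,c)=\lift\bigl(Q(a,a)\times Q(d,d)\bigr),\qquad
Q(b,b)=\lift\bigl(Q(a,a)\times Q(c,c)\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
The identity is conjugate only to itself, and $a$ is the only odd element of the five. By Lemma~\ref{le:recursion}, conjugate even elements have conjugate components, up to order. Among $b,c,d$ only $d$ has a trivial component, so $d$ is conjugate to neither $b$ nor $c$. It follows that $b=(a,c)$ is not conjugate to $c=(a,d)$.

The value of $Q(1,1)$ is clear. Since $Q(1,b)=\emptyset$, Lemma~\ref{le:recursion} gives $Q(d,d)\subseteq\bar H$. Equality holds because $b,c,d$ and $ada=(b,1)$ commute with $d=(1,b)$, and their images generate $\bar H$, as $\overline{aba}=\bar b$ and $aca=aba\cdot ada$. The other three formulas are instances of Lemma~\ref{le:recursion}.
\end{proof}

\begin{thebibliography}{99}

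\bibitem{Bartholdi}
L.~Bartholdi, \emph{The growth of Grigorchuk's torsion group}, Internat. Math. Res. Notices (1998), no.~20, 1049--1054.

\bibitem{BGS}
L.~Bartholdi, R.~I.~Grigorchuk and Z.~\v{S}uni\'c, \emph{Branch groups}, Handbook of Algebra, vol.~3, North-Holland, 2003; arXiv:math/0510294.

\bibitem{BS}
L.~Bartholdi and Z.~\v{S}uni\'c, \emph{On the word and period growth of some groups of tree automorphisms}, Comm. Algebra \textbf{29} (2001), 4923--4964.

\bibitem{Grig80}
R.~I.~Grigorchuk, \emph{On Burnside's problem on periodic groups}, Funct. Anal. Appl. \textbf{14} (1980), 41--43.

\bibitem{Grig2005}
R.~I.~Grigorchuk, \emph{Solved and unsolved problems around one group}, Infinite Groups: Geometric, Combinatorial and Dynamical Aspects, Progr. Math. 248, Birkh\"auser, 2005, 117--218.

\bibitem{GW}
R.~I.~Grigorchuk and J.~S.~Wilson, \emph{The conjugacy problem for certain branch groups}, Proc. Steklov Inst. Math. \textbf{231} (2000), 204--219.

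\bibitem{Harpe}
P.~de~la~Harpe, \emph{Topics in Geometric Group Theory}, University of Chicago Press, 2000.

\bibitem{Leonov}
Yu.~G.~Leonov, \emph{The conjugacy problem in a class of $2$-groups}, Mat. Zametki \textbf{64} (1998), 573--583.

\bibitem{LMU}
I.~Lysenok, A.~Myasnikov and A.~Ushakov, \emph{The conjugacy problem in the Grigorchuk group is polynomial time decidable}, Groups Geom. Dyn. \textbf{4} (2010), 813--833; arXiv:0808.2502.

\bibitem{MV}
A.~Miasnikov and S.~Vassileva, \emph{Log-space conjugacy problem in the Grigorchuk group}, Groups Complex. Cryptol. \textbf{9} (2017), doi:10.1515/gcc-2017-0005.

\bibitem{MSU}
M.~Modi, M.~Seedhom and A.~Ushakov, \emph{Linear time algorithm for the conjugacy problem in the first Grigorchuk group}, Internat. J. Algebra Comput. \textbf{31} (2021); arXiv:2011.04028.

\bibitem{Rozhkov}
A.~V.~Rozhkov, \emph{The conjugacy problem in an automorphism group of an infinite tree}, Mat. Zametki \textbf{64} (1998), 592--597.

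\end{thebibliography}

\end{document}
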